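\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cat}{\operatorname{Cat}}

\begin{document}

\title{Walks in a gallery of orthants and the limits of the reflection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reflection principle does not count plane walks avoiding a quadrant. Yet for symmetric step sets, their generating function tends to be an explicit D-finite series plus an algebraic one. Bousquet-M\'elou and Wallner asked whether other cones behave in this way. We give a complete answer for closed walks with steps $(\pm1,\dots,\pm1)$ in galleries, that is, chains of orthants glued along facets, in every dimension. The number of closed walks based at the corner of a wall is P-recursive if and only if the gallery has two ends and crosses at most two coordinate hyperplanes.

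The proof does not use the dominant singularity, whose exponent is in general unknown. We work at $t=\infty$, where the exponent can be computed. For walks in $\Z^d$ whose coordinate projections on planes all avoid a quadrant, it is governed by the number $\arccos(-1/d)/\pi$. This equals $2/3$ in the plane and is irrational for every $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

A central problem in the enumeration of lattice walks is to decide which generating functions are \emph{algebraic}, and which are \emph{D-finite}, that is, solutions of a linear differential equation with polynomial coefficients. A series in one variable is D-finite exactly when its coefficients are \emph{P-recursive}: they obey a linear recurrence with polynomial coefficients. For small steps in the quadrant, the answer depends on whether a certain group is finite; see \cite{BMM,BRS} and the references in \cite{BMW}. The simplest D-finite cases are the Weyl models, which are solved by the reflection principle \cite{GZ}.

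The study of non-convex cones started with the three-quadrant cone. Bousquet-M\'elou \cite{BM16} counted simple and diagonal walks in this cone, and Bousquet-M\'elou and Wallner \cite{BMW} counted king walks. In all three cases the series is an explicit combination of quadrant series plus an algebraic series. The authors of \cite{BMW} conjectured the same for all plane Weyl models, and they ended by asking whether this algebraicity phenomenon occurs in other cones. In the plane, a natural family is formed by the $M$-quadrant cones, obtained by gluing $M$ quadrants one after the other. Budd \cite{Budd} counted diagonal walks in them. Elvey Price \cite{EP} classified all non-singular small step models in them, with respect to the variables recording the endpoint.

Much less is known in dimension $d\ge3$, especially for counting sequences. The standard way to prove that such a sequence is not P-recursive is to show that its asymptotic exponent is irrational \cite{BRS,Mus}. By \cite{DW}, this exponent is given by the first Dirichlet eigenvalue of a spherical domain. The method succeeds for some models in which the eigenvalue problem reduces to a plane wedge of irrational angle \cite{BPRT,DHW}. Otherwise the eigenvalue can be computed to many digits \cite{DS}, but its arithmetic nature is out of reach. Even for three-dimensional Kreweras walks, where Biroli \cite{Bir} recently found an explicit equation for the exponent, its rationality is undecided.

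\medskip\noindent{\bf Main results.}
We consider \emph{diagonal walks}, with steps in $\{-1,1\}^d$. They describe $d$ independent simple walkers, and they form a Weyl model in every dimension. Our cones are the $d$-dimensional versions of the $M$-quadrant cones: chains of orthants, which we call \emph{galleries}. The basic example is the \emph{staircase cone}
\begin{equation}\label{stair}
 \mathcal C_d=\{x\in\R^d:\ \text{there is no pair } i<j \text{ with } x_i\le0\le x_j\}.
\end{equation}
Thus $\mathcal C_2$ is a three-quadrant cone, and a walk lies in $\mathcal C_d$ when each of its projections $(x_i,x_j)$, $i<j$, lies in $\mathcal C_2$.

We determine exactly which galleries give a P-recursive number of closed walks (Theorem~\ref{thm:class}). The algebraicity phenomenon holds for all open galleries in the plane, and even D-finiteness fails as soon as a third direction is crossed. The statement concerns the length generating function $E(t)$ itself, so it is stronger than the non-D-finiteness of a multivariate series. For the staircase cone we prove that
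\[
 E(\ii\tau)=\frac{C}{\tau}-\tau^{-1-2\gamma+o(1)}\quad(\tau\to+\infty),
 \qquad \gamma=\frac1\pi\arccos\Big(-\frac1d\Big).
\]
For $d\ge3$ this exponent is irrational, although all dihedral angles of the cone are multiples of $\pi/2$. It follows that $E(t)$ is not even algebraic over the field generated by all D-finite counting series (Corollary~\ref{cor:stair}).

The proof rests on a positivity property. For imaginary $t$, and in logarithmic spectral coordinates, $E(t)$ is a sum of \emph{positive} weights over the paths of an auxiliary walk in a $(d-1)$-dimensional simplex of size about $\log|t|$. The exponent at infinity is a large deviation rate for this walk.

Two ideas come from earlier work. Cutting diagonal walks at their visits to the axes, and encoding the pieces by Hilbert space operators, is Budd's method in the plane \cite{Budd}. Disproving D-finiteness by a forbidden expansion at a well-chosen singularity, possibly at infinity, is the strategy of Flajolet, Gerhold and Salvy \cite{FGS,FGS2}; we use it together with the arithmetic constraint exploited in \cite{BRS}.

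Our method does not cover the complement of a single octant, nor step sets other than the diagonal one. We explain why at the end of the paper.

\medskip\noindent{\bf Outline of the paper.}
Section~\ref{sec:tools} defines galleries and recalls how D-finite series behave at infinity. The results are stated in Section~\ref{sec:results}. We derive the positive expansion of $E(t)$ in Section~\ref{sec:walls} and analyse it in Section~\ref{sec:infinity}. The classification is proved in Section~\ref{sec:nature}, and Section~\ref{sec:final} discusses what remains open.

\section{Enumeration in a gallery: basic tools}\label{sec:tools}

We write $\ii=\sqrt{-1}$, and $\Cat_n$ for the $n$th Catalan number. The letters $c$ and $C$, without index, denote positive constants that may change from line to line.

\subsection{Galleries}

Let $O_0,\dots,O_m$, with $m\ge1$, be orthants of $\R^d$ such that $O_k$ is obtained from $O_{k-1}$ by changing the sign of the coordinate number $i_k$. We require $i_k\ne i_{k+1}$. The \emph{wall} $W_k$ is the relative interior of the facet common to $O_{k-1}$ and $O_k$. Its points have $x_{i_k}=0$ and no other zero coordinate. We call $i_k$ the \emph{direction} of $W_k$.

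Take disjoint copies of the open orthants, and glue $O_{k-1}$ to $O_k$ along $W_k$ for each $k$. The result is an \emph{open gallery}. As for $M$-quadrant cones, it need not embed in $\R^d$. If $O_m=O_0$ and $i_m\ne i_1$, we may also identify the last copy with the first one. This gives a \emph{closed gallery}; then $m$ is even, $m\ge4$, and indices are read modulo $m$. Two walls are \emph{consecutive} if they bound the same copy of an orthant.

The \emph{vertices} of a gallery are the integer points of its orthants and walls whose coordinates all have the same parity. Two vertices are adjacent if they belong to the same copy of an orthant (together with its one or two walls) and differ by an element of $\{-1,1\}^d$. Every edge joins an odd vertex to an even one. The vertices on the walls are even, so no two of them are adjacent.

Throughout the paper we fix a wall $W_p$. Its \emph{base point} $b$ is its vertex closest to the origin: the coordinate $i_p$ of $b$ is $0$ and the others are $\pm2$. Let $c_n$ be the number of walks of length $2n$ from $b$ to $b$, and let
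\[
 E(t)=\sum_{n\ge0}c_nt^{2n}.
\]
If $A$ is the adjacency operator, which is bounded and self-adjoint on $\ell^2$, then $E(t)=\langle\delta_b,(1-tA)^{-1}\delta_b\rangle$. In particular $E$ extends analytically to all non-real $t$.

\subsection{Examples}\label{sec:examples}

\begin{itemize}
\item For $d=2$, open galleries are the $M$-quadrant cones with $M=m+1$.
\item The staircase cone \eqref{stair} consists of the points with signs $(+\cdots+-\cdots-)$ or $(+\cdots+0-\cdots-)$. It is an open gallery with directions $d,d-1,\dots,1$. For $d=3$ and $b=(2,2,0)$ we have $E(t)=1+8t^2+155t^4+\cdots$.
\item The complement in $\R^3$ of the two closed octants $\{x,y,z\ge0\}$ and $\{x,y,z\le0\}$ is a closed gallery with six walls. One of its base points is $(0,2,-2)$.
\end{itemize}

\subsection{Unused directions}\label{sec:unused}

Suppose that $j$ is not the direction of any wall. Then the coordinate $|x_j|$ performs a walk from $2$ to $2$ in $\{1,2,\dots\}$, independently of the other coordinates. There are $\Cat_{n+1}$ such walks of length $2n$, so deleting this coordinate divides $c_n$ by $\Cat_{n+1}$. Both $\Cat_{n+1}$ and its reciprocal are hypergeometric. Hence this operation does not affect P-recursiveness, and we may assume that every direction is used.

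\subsection{D-finite series at infinity}\label{sec:ACK}

We use the theorem of Andr\'e, Chudnovsky and Katz (see \cite{Andre,Gar}): \emph{if $f\in\Z[[t]]$ is D-finite and has a positive radius of convergence, then its minimal differential equation is Fuchsian, with rational exponents at every point, including $\infty$.}

Let us call a function of a large real variable $L$ \emph{tame} if it is a finite sum of terms $e^{-qL}L^k\varphi(e^{-L})$, with $q$ rational, $k$ a non-negative integer and $\varphi$ holomorphic at $0$. Tame functions form a $\C$-algebra. Every non-zero tame function satisfies
\begin{equation}\label{tame}
 h(L)\sim\lambda\, e^{-qL}L^k\qquad(L\to\infty),
\end{equation}
for some $\lambda\ne0$, some rational $q$ and some integer $k\ge0$. By the above theorem, any branch of a series $f$ as above, evaluated at $t=\ii\,2^{-d}e^L$, is tame.

\section{Diagonal walks in a gallery: statement of the results}\label{sec:results}

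\begin{theo}[\bf Classification]\label{thm:class}
For any gallery in any dimension, and any base point, the sequence $(c_n)$ is P-recursive if and only if the gallery is open and its walls have at most two distinct directions.
\end{theo}

For instance, the number of closed diagonal walks from $(0,2,-2)$ that avoid two opposite octants is not P-recursive.

The negative part of Theorem~\ref{thm:class} follows from a description of $E$ at infinity. Assume $m\ge2$. For $0\le a<1$, let $R(a)$ be the symmetric $m\times m$ matrix with entries
\begin{equation}\label{Rdef}
 R_{kl}(a)=\begin{cases}
  \dfrac1{2\cos(\pi a/2)}&\text{if $W_k,W_l$ are consecutive and } i_p\in\{i_k,i_l\},\\[3mm]
  1/2&\text{if $W_k,W_l$ are consecutive and } i_p\notin\{i_k,i_l\},\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}
This matrix is irreducible. Its spectral radius $r(a)$ is continuous, strictly increasing, and tends to infinity as $a\to1$. We have $r(0)=\cos\frac\pi{m+1}<1$ for an open gallery, and $r(0)=1$ for a closed one. We define $\gamma\in[0,1)$ by
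\[
 r(\gamma)=1.
\]
Thus $\gamma=0$ exactly when the gallery is closed.

\begin{theo}[\bf Behaviour at infinity]\label{thm:inf}
Consider a gallery of dimension $d\ge2$ that uses all $d$ directions, and put
\[
 F(L)=e^L\,E(\ii\,2^{-d}e^L),\qquad L\in\R.
\]
Then $F$ increases to a finite limit $F(\infty)$. The difference $\Delta(L)=F(\infty)-F(L)$ satisfies
\begin{equation}\label{rate}
 \Delta(L)=e^{-2\gamma L+o(L)}\qquad(L\to\infty).
\end{equation}
If moreover the gallery is open and $d\ge3$, then
\begin{equation}\label{nopole}
 \int_0^\infty\Delta(L)\,e^{2aL}\,dL=O\big((\gamma-a)^{-1/2}\big)\qquad(a\uparrow\gamma).
\end{equation}
\end{theo}

The two estimates show that the Laplace transform of $\Delta$ has a singularity that is not a pole. This excludes D-finiteness even when $\gamma$ is rational. When $\gamma$ is irrational we get more. Let $\mathbb G$ be the field generated over $\C(t)$ by all D-finite series of $\Z[[t]]$ with a positive radius of convergence.

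\begin{coro}[\bf Explicit exponents]\label{cor:stair}
Consider an open gallery that uses all $d\ge2$ directions. If $\gamma$ is irrational, then $E(t)$ is transcendental over $\mathbb G$. If $W_p$ is the only wall of direction $i_p$, then
\begin{equation}\label{explicit}
 \cos(\pi\gamma)=1-\frac1p-\frac1{m+1-p}.
\end{equation}
In particular, for the staircase cone $\mathcal C_d$ and $b=(2,\dots,2,0)$ we have $\cos(\pi\gamma)=-1/d$, and $E(t)$ is transcendental over $\mathbb G$ for every $d\ge3$.
\end{coro}

\section{Diagonal walks in a gallery: an equation on the walls}\label{sec:walls}

In this section and the next one, $d\ge2$ and all directions are used. We number the coordinates so that $i_p=d$. We take $t=\ii\tau$, with $\tau=2^{-d}e^L>0$.

\subsection{Eliminating the orthants}

Let $\sigma(du)=\frac1{2\pi}\sqrt{4-u^2}\,du$ be the semicircle law on $[-2,2]$. Its orthonormal polynomials $P_0=1$, $P_1=u,\dots$ satisfy $uP_n=P_{n+1}+P_{n-1}$. Hence $\delta_x\mapsto P_{x-1}$ identifies $\ell^2(\{1,2,\dots\})$ with $L^2(\sigma)$, and the adjacency operator of the half-line with multiplication by $u$. Even points correspond to odd functions, and odd points to even functions.

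We apply this to the absolute value of each non-zero coordinate. Put
\[
 \Pi=u_1\cdots u_d,\qquad \Pi_k=\prod_{j\ne i_k}u_j.
\]
We obtain the following dictionary.
\begin{itemize}
\item A function on an open orthant is a function of $u_1,\dots,u_d$. The steps inside the orthant act by multiplication by $\Pi$.
\item A function on $W_k$ is a function $\phi_k$ of the $u_j$, $j\neq i_k$, that is odd in each variable. The function $\delta_b$ is $\Pi_p$.
\item The steps from $W_k$ into either neighbouring orthant send $\phi_k$ to $\Pi_k\phi_k$. This is a function of $u_1,\dots,u_d$ that does not depend on $u_{i_k}$ and is even in each variable.
\end{itemize}

\begin{lemma}\label{lem:schur}
We have $E(\ii\tau)=\langle\delta_b,M^{-1}\delta_b\rangle$, where $M\ge1$ is the following bounded self-adjoint operator on the $\ell^2$ space of the walls. Its diagonal block $M_{kk}$ is multiplication by $D_k=\sqrt{1+4\tau^2\Pi_k^2}$. For consecutive walls,
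\begin{equation}\label{off}
 \langle\phi_k,M_{kl}\phi_l\rangle=\int\frac{\tau^2\,\Pi_k\phi_k\,\Pi_l\phi_l}{1+\tau^2\Pi^2}\,d\sigma^{\otimes d}.
\end{equation}
All other blocks vanish.
\end{lemma}

\begin{proof}
Split the vertices into walls and open orthants. Then $A$ has a zero block on the walls, the block $\Pi$ on each orthant, and an off-diagonal block $B$ from the walls to the orthants. Since $t$ is not real, $1-tA$ and $1-t\Pi$ are invertible. The Schur complement formula gives the result with
\[
 M=1-t^2B^*(1-t\Pi)^{-1}B.
\]
The range of $B$ consists of functions that are even in each variable. We may therefore replace $(1-t\Pi)^{-1}$ by its even part, so that $M=1+\tau^2B^*(1+\tau^2\Pi^2)^{-1}B\ge1$. This gives \eqref{off}. Each wall bounds two orthants, and $\int u^{2n}d\sigma=\Cat_n$, so that
\[
 M_{kk}=1+2\int\frac{\tau^2\Pi_k^2}{1+\tau^2\Pi_k^2u^2}\,\sigma(du)=\sqrt{1+4\tau^2\Pi_k^2}.\qedhere
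\]
\end{proof}

\subsection{Logarithmic coordinates}

Define
\[
 \alpha(x)=\sqrt{\max(0,1-e^{-2x})},\qquad
 \beta(x)=\frac1{\sqrt{1+e^{-2x}}},\qquad
 \kappa(s)=\frac1{2\pi\cosh s}.
\]
The functions $\alpha$ and $\beta$ are non-decreasing, and
\begin{equation}\label{ab}
 \max(0,1-e^{-2x})\le\alpha(x)\le\beta(x)\le1.
\end{equation}
We will also use the classical integral
\begin{equation}\label{lap}
 \int_\R e^{\zeta s}\kappa(s)\,ds=\frac1{2\cos(\pi\zeta/2)},\qquad |\Re\zeta|<1.
\end{equation}

All integrands above are even in each variable. We restrict them to $u_j>0$ and set $u_j=2e^{-v_j}$. The measure $2\sigma$ becomes $\rho(v)\,dv$ on $(0,\infty)$, where $\rho(v)=\frac4\pi e^{-v}\alpha(v)$. The map
\[
 \phi_k\longmapsto f_k=\phi_k\prod_{j\ne i_k}\sqrt{\rho(v_j)}
\]
is an isometry onto $L^2((0,\infty)^{d-1})$.

We now place all walls in one hyperplane. To $(v_j)_{j\ne i_k}$ we associate the point $y\in\R^d$ such that
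\[
 y_j=v_j\quad(j\ne i_k),\qquad y_1+\cdots+y_d=L.
\]
Then $f_k$ is a function on $\{y: y_j>0\text{ for all }j\neq i_k\}$. The Lebesgue measure of the hyperplane is the same whichever coordinate is omitted. The added coordinate has a simple meaning:
\begin{equation}\label{hidden}
 2\tau\Pi_k=e^{y_{i_k}},\qquad D_k=e^{y_{i_k}}/\beta(y_{i_k}).
\end{equation}
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and write $V(y)=y_1+\cdots+y_{d-1}$.

\begin{prop}[\bf A positive expansion]\label{prop:pos}
Let $K_L$ be the symmetric operator given by
\begin{equation}\label{Kdef}
 (K_Lf)_k(y)=\sum_l\int_\R\kappa(s)\sqrt{\alpha(y_j)\beta(y_i)\,\alpha(z_i)\beta(z_j)}\;f_l(z)\,ds.
\end{equation}
Here the sum is over the walls $W_l$ consecutive to $W_k$, and $i=i_k$, $j=i_l$, $z=y+s(e_i-e_j)$. Let $\psi_L$ be supported on the wall $W_p$, with
\begin{equation}\label{psidef}
 \psi_L(y)=\Big(\frac4{\sqrt\pi}\Big)^{d-1}e^{-V(y)}\sqrt{\alpha(y_1)\cdots\alpha(y_{d-1})\,\beta(y_d)}.
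\end{equation}
Then, for every real $L$,
\begin{equation}\label{Fsum}
 F(L)=\sum_{n\ge0}\langle\psi_L,K_L^n\psi_L\rangle.
\end{equation}
\end{prop}

\begin{proof}
Let $D$ be the diagonal part of $M$. We first show that $D^{-1/2}MD^{-1/2}=1+K_L$. In \eqref{off}, put $s=v_1+\cdots+v_d-L$, so that $\tau\Pi=e^{-s}$. Let $y$ and $z$ be the points of the walls $W_k$ and $W_l$ associated with $v$. Then
\[
 z_i=v_i=y_i+s,\qquad y_j=v_j=z_j+s,
\]
and the other coordinates of $y$ and $z$ agree. Hence $z=y+s(e_i-e_j)$ and $dv=dy\,ds$. By \eqref{hidden}, the integral \eqref{off} equals
\[
 \iint f_k(y)f_l(z)\,\frac{e^{y_i+z_j}}{4}\,\frac{\sqrt{\rho(z_i)\rho(y_j)}}{1+e^{-2s}}\,dy\,ds.
\]
Multiplying the kernel by $(D_kD_l)^{-1/2}=e^{-(y_i+z_j)/2}\sqrt{\beta(y_i)\beta(z_j)}$ gives
\[
 \frac1\pi\,\frac{e^{(y_i-z_i+z_j-y_j)/2}}{1+e^{-2s}}\sqrt{\alpha(y_j)\beta(y_i)\alpha(z_i)\beta(z_j)}.
\]
The factor in front of the square root is $\kappa(s)$, as required. Similarly, $\delta_b$ is the function $\Pi_p=2^{d-1}e^{-V}$, and $D^{-1/2}\delta_b$ is sent to $e^{-L/2}\psi_L$. Lemma~\ref{lem:schur} thus gives
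\[
 F(L)=\langle\psi_L,(1+K_L)^{-1}\psi_L\rangle.
\]

The walls form a path or an even cycle. So the involution $(f_k)\mapsto((-1)^{k-p}f_k)$ fixes $\psi_L$ and conjugates $K_L$ into $-K_L$. Consequently $F(L)=\langle\psi_L,(1-K_L)^{-1}\psi_L\rangle$, and the spectrum of $K_L$ is symmetric about $0$. Finally, $M\ge1$ implies $1+K_L\ge D^{-1}\ge(1+e^{2L})^{-1/2}$. Hence $\|K_L\|<1$, and \eqref{Fsum} follows.
\end{proof}

\subsection{A uniform bound}

\begin{lemma}\label{lem:bounded}
The function $F$ is bounded.
\end{lemma}

\begin{proof}
Let $f=(1+\tau^2A^2)^{-1}\delta_b$, which is supported on even vertices. Since there is no closed walk of odd length,
\begin{equation}\label{energy}
 E(\ii\tau)=f(b)=\|f\|^2+\tau^2\|Af\|^2\ge2\tau\|f\|\,\|Af\|.
\end{equation}
Choose an orthant bounded by $W_p$, and describe its points by the absolute values of their coordinates. For $x=0,2,4,\dots$, let $\chi(x)$ be the sum of the values $f(w,x)$ over those $w\in\{0,2\}^{d-1}$ for which $(w,x)$ is a vertex. Then $\|\chi\|^2\le2^{d-1}\|f\|^2$, and
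\[
 (Af)(1,\dots,1,x+1)=\chi(x)+\chi(x+2).
\]
A point with two zero coordinates is not a vertex, so $\chi(0)=f(b)$. Therefore
\[
 f(b)^2=\sum_x\big(\chi(x)+\chi(x+2)\big)\big(\chi(x)-\chi(x+2)\big)\le C\|Af\|\,\|f\|.
\]
Together with \eqref{energy}, this gives $E(\ii\tau)\le C/\tau$.
\end{proof}

\section{Diagonal walks in a gallery: behaviour at infinity}\label{sec:infinity}

This section proves Theorem~\ref{thm:inf}.

\subsection{A sum over paths}

From now on we describe a point of the hyperplane by $y=(y_1,\dots,y_{d-1})\in\R^{d-1}$. The last coordinate is $y_d=L-V(y)$, and $e_d$ is replaced by $0$.

A \emph{path} of length $n$ is a sequence $(k_0,y^0),\dots,(k_n,y^n)$, where $k_0=k_n=p$, successive walls are consecutive, and
\[
 y^{q+1}=y^q+s_q(e_{i_{k_q}}-e_{i_{k_{q+1}}}),\qquad s_q\in\R.
\]
Its weight $w_L\ge0$ is the product of $\psi_L(y^0)\psi_L(y^n)$ and of the $n$ kernels in \eqref{Kdef}. By \eqref{Fsum}, $F(L)$ is the total weight of all paths, where we sum over the walls and integrate over $y^0$ and the $s_q$.

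We do not need to impose the conditions $y^q_j>0$ for $j\ne i_{k_q}$, because they hold whenever $w_L>0$. Indeed, they hold for $q=0$ by \eqref{psidef}. They are preserved by each step, thanks to the factor $\alpha(z_i)$ in \eqref{Kdef}.

The set of paths does not depend on $L$. The weight depends on $L$ only through factors
\[
 \sqrt{\alpha(L-V(y^q))}\qquad\text{or}\qquad\sqrt{\beta(L-V(y^q))},
\]
and there are at most two of them for each $q$. Define $w_\infty$, $K_\infty$ and $\psi_\infty$ by replacing these factors by $1$. Then $w_L$ increases to $w_\infty$. Hence $F(L)$ increases to the total $w_\infty$-weight $F(\infty)$, which is finite by Lemma~\ref{lem:bounded}. Put
\[
 g=\sum_{n\ge0}K_\infty^n\psi_\infty.
\]

\begin{lemma}\label{lem:two}
For all $L\in\R$ and $N\ge1$,
\[
 \big(1-2^{-1/2}\big)\sum_k\int_{V\ge L}(K_\infty^N\psi_\infty)_k^2\,dy
 \ \le\ \Delta(L)\ \le\
 2\sum_k\int g_k^2\,\min\big(1,e^{2(V-L)}\big)\,dy.
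\]
\end{lemma}

\begin{proof}
The quantity $\Delta(L)$ is the total of $w_\infty-w_L\ge0$ over all paths. By \eqref{ab},
\[
 w_\infty-w_L\le2w_\infty\sum_{q=0}^n\min\big(1,e^{2(V(y^q)-L)}\big).
\]
Cut each path at its $q$th point. Since the kernel is symmetric, summing over both halves gives the factor $g_k^2$, and the upper bound follows.

For the lower bound, keep only the paths of length $2N$ with $V(y^N)\ge L$, that is, $y^N_d\le0$. If $i_{k_N}\ne d$, then $w_L=0$ by the observation made above. If $i_{k_N}=d$, the midpoint carries two factors $\sqrt{\beta(y_d^N)}$, so that $w_L\le\beta(0)w_\infty=2^{-1/2}w_\infty$. Cutting these paths at their midpoint gives the result.
\end{proof}

When all coordinates are large, $\alpha$ and $\beta$ are close to $1$, and $K_\infty$ is close to a matrix of convolutions. For consecutive walls, let $\kappa_{kl}$ be the image of $\kappa(s)\,ds$ under $s\mapsto s(e_{i_k}-e_{i_l})$. This is a symmetric measure on $\R^{d-1}$. For $0\le a<1$ we define the tilted measure
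\[
 \kappa^a_{kl}(d\xi)=e^{aV(\xi)}\kappa_{kl}(d\xi).
\]
Now $V(e_i-e_j)=\pm1$ if $d\in\{i,j\}$, and $V(e_i-e_j)=0$ otherwise. By \eqref{lap}, the mass of $\kappa^a_{kl}$ is therefore $R_{kl}(a)$. This is the origin of the matrix \eqref{Rdef}.

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
We have $\liminf_{L\to\infty}\frac1L\log\Delta(L)\ge-2\gamma$.
\end{prop}

\begin{proof}
We use an exponential change of measure, as in Cram\'er's theorem. Fix $a\in(\gamma,1)$, so that $r=r(a)>1$. Let $(h_k)$ be a positive eigenvector of $R(a)$ for the eigenvalue $r$. Let $k_0=p,k_1,k_2,\dots$ be the Markov chain on the walls with transition probabilities $R_{kl}(a)h_l/(rh_k)$.

Given this chain, let $\xi_1,\xi_2,\dots$ be independent vectors, where the law of $\xi_q$ is proportional to $\kappa^a_{k_{q-1}k_q}$. Put $S_q=\xi_1+\cdots+\xi_q$. If $\mathbb P$ denotes the law of the first $N$ steps, then
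\begin{equation}\label{tilt}
 \prod_{q=1}^N\kappa_{k_{q-1}k_q}(d\xi_q)=r^N\,\frac{h_p}{h_{k_N}}\,e^{-aV(S_N)}\,d\mathbb P.
\end{equation}

Given the chain, the $\xi_q$ have bounded variances. The conditional mean of $\xi_q$ is $0$ if neither of the two walls has direction $d$. If their directions are $j$ and $d$, it is $\frac\pi2\tan(\frac{\pi a}2)\,e_j$, by \eqref{lap}. In particular, all conditional means have non-negative coordinates. The chain is finite and irreducible, so steps of the second kind have a positive limiting frequency. Hence $V(S_N)/N$ converges in probability to a constant $\theta>0$.

Fix $\varepsilon\in(0,\theta)$, and consider the event
\[
 |V(S_N)-\theta N|\le\varepsilon N,\qquad\text{and all coordinates of $S_1,\dots,S_N$ are at least $-\varepsilon N$}.
\]
By Kolmogorov's maximal inequality, its probability tends to $1$.

Now start from a point $y^0\in[2\varepsilon N,2\varepsilon N+1]^{d-1}$ and put $y^q=y^0+S_q$. For large $N$ we have $\psi_\infty(y^0)\ge ce^{-2d\varepsilon N}$. On the above event, all $y^q$ have coordinates at least $\varepsilon N$. By \eqref{ab}, the product of all the factors $\sqrt\alpha$ and $\sqrt\beta$ in the $N$ kernels is then at least $(1-e^{-2\varepsilon N})^{2N}$, which tends to $1$. Moreover $y^N$ lies in
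\[
 T_N=\{y\in(0,\infty)^{d-1}:(\theta-\varepsilon)N\le V(y)\le CN\},
\]
a set of volume $O(N^{d-1})$. It follows from \eqref{tilt} that, for large $N$,
\[
 \sum_k\int_{T_N}(K_\infty^N\psi_\infty)_k\,dy\ge c\,e^{-2d\varepsilon N-a(\theta+\varepsilon)N}.
\]
Take $N=\lceil L/(\theta-\varepsilon)\rceil$, so that $V\ge L$ on $T_N$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:two} give
\[
 \liminf_{L\to\infty}\frac{\log\Delta(L)}L\ge-2\,\frac{a(\theta+\varepsilon)+2d\varepsilon}{\theta-\varepsilon}.
\]
We let $\varepsilon\to0$, and then $a\to\gamma$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

Here the gallery is open, so that $0<\gamma<1$.

\begin{prop}\label{prop:upper}
As $a\uparrow\gamma$,
\[
 \sum_k\int g_k^2\,e^{2aV}dy=\begin{cases}O\big((\gamma-a)^{-1}\big)&\text{if } d=2,\\ O\big((\gamma-a)^{-1/2}\big)&\text{if } d\ge3.\end{cases}
\]
\end{prop}

\begin{proof}
We bound all factors $\alpha$ and $\beta$ of the kernels by $1$, and estimate the resulting convolutions by Fourier analysis.

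\smallskip\noindent\emph{Step 1: returns to the base wall.}
A \emph{return} is a sequence $p=k_0,k_1,\dots,k_n=p$ of successively consecutive walls, with $n\ge2$ and $k_q\ne p$ for $0<q<n$. Let $\mu_a$ be the sum, over all returns, of the measures
\[
 \kappa^a_{k_0k_1}*\cdots*\kappa^a_{k_{n-1}k_n},
\]
and let $\Lambda(a)$ be its mass.

Let $R'(a)$ be obtained from $R(a)$ by deleting row and column $p$. Since $R(\gamma)$ is irreducible with spectral radius $1$, the spectral radius of $R'(a)$ is less than $1$ on some compact neighbourhood $J\subset(0,1)$ of $\gamma$. So the total mass of the returns of length $n$ decays geometrically in $n$, uniformly on $J$. In particular, $\mu_a$ has bounded second moments for $a\in J$. The Schur complement formula reads
\[
 \det(1-R(a))=(1-\Lambda(a))\det(1-R'(a)),
\]
so $\Lambda(\gamma)=1$. The first step of each return has the strictly increasing weight $1/(2\cos(\pi a/2))$, and the other weights are non-decreasing. Hence
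\begin{equation}\label{drift}
 \int V\,d\mu_a=\Lambda'(a)\ge c\qquad(a\in J).
\end{equation}
In what follows $a\in J$ and $\delta=\gamma-a>0$. By \eqref{drift}, $1-\Lambda(a)\ge c\delta$.

\smallskip\noindent\emph{Step 2: reduction to a Fourier integral.}
We have $e^{aV}\psi_\infty\le\Psi_a$, where $\Psi_a=Ce^{-(1-a)V}$ on $(0,\infty)^{d-1}$ and $\Psi_a=0$ elsewhere. The functions $\Psi_a$ are bounded in $L^1\cap L^2$. Cutting each sequence of walls at its visits to $p$ gives
\[
 e^{aV}g_p\le G_a:=\sum_{n\ge0}\mu_a^{*n}*\Psi_a,\qquad e^{aV}g_k\le\nu_{k,a}*G_a\quad(k\ne p).
\]
The measure $\nu_{k,a}$ accounts for the steps after the last visit to $p$, and its mass is bounded on $J$. So it is enough to bound $\|G_a\|_2^2$, which by Plancherel's theorem is
\begin{equation}\label{planch}
 \frac1{(2\pi)^{d-1}}\int_{\R^{d-1}}\frac{|\widehat\Psi_a(\omega)|^2}{|1-\widehat\mu_a(\omega)|^2}\,d\omega.
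\end{equation}

\smallskip\noindent\emph{Step 3: the denominator.}
For consecutive walls, put $\vartheta_{kl}=\omega\cdot(e_{i_k}-e_{i_l})$. Formula \eqref{lap} and the identity $|\cos(x+\ii x')|^2=\cos^2x+\sinh^2x'$ give
\[
 |\widehat{\kappa^a_{kl}}(\omega)|\le\frac{R_{kl}(a)}{\cosh(\pi\vartheta_{kl}/2)}.
\]
Each pair of consecutive walls is used by some return, whose mass is bounded below on $J$. The vectors $e_{i_k}-e_{i_l}$ span $\R^{d-1}$, because all directions are used. Hence some $|\vartheta_{kl}|$ is at least $c|\omega|$, and
\[
 |\widehat\mu_a(\omega)|\le\Lambda(a)-c\min(1,|\omega|^2).
\]
This proves that
\begin{equation}\label{real}
 |1-\widehat\mu_a(\omega)|\ge c\big(\delta+\min(1,|\omega|^2)\big).
\end{equation}
Next, let $\mathbf m_a=\int\xi\,\mu_a(d\xi)$. By \eqref{drift} we have $|\mathbf m_a|\ge c$. The bound on second moments gives
\[
 |1-\widehat\mu_a(\omega)|\ge|\Im\widehat\mu_a(\omega)|\ge|\omega\cdot\mathbf m_a|-C|\omega|^2.
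\]
A convex combination of this inequality and \eqref{real} yields
\begin{equation}\label{both}
 |1-\widehat\mu_a(\omega)|\ge c\big(\delta+|\omega|^2+|\omega\cdot\mathbf m_a|\big)\qquad(|\omega|\le1).
\end{equation}

\smallskip\noindent\emph{Step 4: integration.}
By \eqref{real}, the region $|\omega|\ge1$ contributes $O(1)$ to \eqref{planch}. For $|\omega|\le1$, the numerator is bounded. Write $\omega=(\omega_1,\omega')$ in an orthonormal basis whose first vector is parallel to $\mathbf m_a$. By \eqref{both}, this region contributes at most
\[
 C\int_{|\omega'|\le1}\int_\R\frac{d\omega_1\,d\omega'}{(\delta+|\omega'|^2+|\omega_1|)^2}
 =2C\int_{|\omega'|\le1}\frac{d\omega'}{\delta+|\omega'|^2}.
\]
For $d=2$ there is no variable $\omega'$, and this is $O(\delta^{-1})$. For $d\ge3$, integrating first over one coordinate of $\omega'$ gives $O(\delta^{-1/2})$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:inf}]
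We have seen that $F$ increases to a finite limit. For a closed gallery, $\gamma=0$ and $\Delta$ is bounded, so \eqref{rate} follows from Proposition~\ref{prop:lower}.

Let the gallery be open, and let $a<\gamma$ be close to $\gamma$. Since $\min(1,e^{2x})\le e^{2ax}$, Lemma~\ref{lem:two} and Proposition~\ref{prop:upper} give $\Delta(L)=O(e^{-2aL})$. Together with Proposition~\ref{prop:lower}, this proves \eqref{rate}. Finally,
\[
 \int_\R\min\big(1,e^{2(V-L)}\big)e^{2aL}\,dL=\Big(\frac1{2a}+\frac1{2-2a}\Big)e^{2aV}.
\]
So \eqref{nopole} also follows from Lemma~\ref{lem:two} and Proposition~\ref{prop:upper}.
\end{proof}

\section{Diagonal walks in a gallery: nature of the series}\label{sec:nature}

\subsection{Open galleries in the plane}

The next result is the algebraicity phenomenon for our series in the plane. It is a short consequence of Budd's theorem, and we include it to complete the classification. Let
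\[
 H(t)=\sum_{n\ge0}\binom{2n}n\Cat_{n+1}t^{2n}
\]
be the series $E(t)$ of the half-plane ($d=2$, $m=1$). It is D-finite.

\begin{prop}\label{prop:plane}
For an open gallery of dimension $2$, there is a constant $\lambda$ such that $E(t)-\lambda H(t)$ is algebraic.
\end{prop}

\begin{proof}
There are $p$ quadrants on one side of the base wall and $p'=m+1-p$ on the other. So $E$ counts diagonal walks from $(2,0)$ to itself that avoid the origin, have total winding angle $0$, and keep their winding angle in $(-p\pi/2,p'\pi/2)$.

Let $\mathsf k=4t\in(0,1)$. Let $\mathsf K=\mathsf K(\mathsf k)$ be the complete elliptic integral of the first kind, $\mathsf q$ the nome, and $\mathsf k_1$ the descending Landen transform of $\mathsf k$. Theorem~1(ii) of \cite{Budd} states that
\[
 E(t)=\frac{2\mathsf K}\pi\sum_{n\ge1}\frac{(1-\mathsf q^{np})(1-\mathsf q^{np'})}{n\,(1-\mathsf q^{n(p+p')})}\cdot\frac{\big(2[z^2]f_n(z)\big)^2}{n(\mathsf q^{-n}-\mathsf q^n)/4},
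\]
where
\[
 f_n(z)=\cos\Big(\frac{\pi n}2+\frac{\pi n}{2\mathsf K(\mathsf k_1)}\int_0^z\frac{dx}{\sqrt{(\mathsf k_1-x^2)(1-\mathsf k_1x^2)}}\Big)-\cos\frac{\pi n}2.
\]
Landen's identities give $4\mathsf k_1\mathsf K(\mathsf k_1)^2=\mathsf k^2\mathsf K^2$. Hence $2[z^2]f_n=-\cos(\frac{\pi n}2)\,\pi^2n^2/(\mathsf k\mathsf K)^2$, which vanishes for odd $n$. We obtain
\[
 E(t)=\frac{32\pi^3}{\mathsf k^4\mathsf K^3}\sum_{n\ge1}n^2\,\Phi_{p,p'}(\mathsf q^{2n}),\qquad
 \Phi_{p,p'}(x)=\frac{x(1-x^p)(1-x^{p'})}{(1-x^2)(1-x^{p+p'})}.
\]

The fraction $\Phi_{p,p'}$ is invariant under $x\mapsto1/x$, and vanishes at $0$ and $\infty$. Its poles are roots of unity. They are simple, except possibly for a double pole at $-1$. Since $\Phi_{1,1}=x/(1+x)^2$, we can choose $\lambda$ so that $\Phi_{p,p'}-\lambda\Phi_{1,1}$ has only simple poles. This difference expands as $\sum_{l\ge1}\eta(l)x^l$, where $\eta:\Z\to\C$ is periodic and $\eta(0)=0$. The invariance under $x\mapsto1/x$ means that $\eta$ is odd. Thus
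\[
 E-\lambda H=\frac{32\pi^3}{\mathsf k^4\mathsf K^3}\sum_{n,l\ge1}n^2\eta(l)\,\mathsf q^{2nl}.
\]
Write $\mathsf q=e^{\ii\pi\zeta}$. By the Lipschitz summation formula, the double sum is a constant multiple of the Eisenstein series $\sum_{l\ne0,\,j\in\Z}\eta(l)(l\zeta+j)^{-3}$. This is a modular form of weight $3$ for a congruence subgroup, and so is $\mathsf K^3=(\pi/2)^3\theta_3^6$. Their quotient is a modular function, and is therefore algebraic over $\C(\mathsf k)$; see for instance \cite{Zag}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Section~\ref{sec:unused}, we may assume that all $d$ directions are used. If $d=1$, then $m=1$ and $c_n=\binom{2n}n$. If $d=2$ and the gallery is open, then $E$ is D-finite by Proposition~\ref{prop:plane}.

In the remaining cases, suppose that $E$ is D-finite. By Section~\ref{sec:ACK}, the functions $F$ and $\Delta$ are tame. Comparing \eqref{tame} with \eqref{rate}, we get
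\[
 \Delta(L)\sim\lambda\,e^{-2\gamma L}L^k
\]
for some $\lambda>0$ and some integer $k\ge0$. If the gallery is closed, then $\gamma=0$, which contradicts the fact that $\Delta(L)\to0$. If it is open and $d\ge3$, we deduce that
\[
 \int_0^\infty\Delta(L)e^{2aL}\,dL\ge\frac c{\gamma-a}\qquad(a\uparrow\gamma),
\]
which contradicts \eqref{nopole}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stair}]
Suppose that $E$ is algebraic over $\mathbb G$. It then satisfies a non-trivial polynomial equation whose coefficients are polynomials in $t$ and in finitely many D-finite series of $\Z[[t]]$ with positive radii of convergence. These series have finitely many singularities. We can therefore continue the equation along a path of the upper half-plane that ends along the imaginary axis.

Substituting $E=e^{-L}(F(\infty)-\Delta)$ gives a relation $\sum_jh_j(L)\Delta(L)^j=0$, where the $h_j$ are tame and not all zero. By \eqref{tame} and \eqref{rate}, each non-zero term has modulus $e^{-(q_j+2j\gamma)L+o(L)}$ with $q_j$ rational. If $\gamma$ is irrational, these rates are distinct. One term then dominates the others, which is impossible.

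Now suppose that $W_p$ is the only wall of direction $i_p$. In each return of Section~\ref{sec:upper}, only the first and last steps are tilted, so that $\Lambda(a)=\Lambda(0)/\cos^2(\pi a/2)$. Moreover, $\Lambda(0)$ is the probability that a simple random walk started at $p$ comes back to $p$ before reaching $0$ or $m+1$. Hence
\[
 \cos^2\frac{\pi\gamma}2=\Lambda(0)=1-\frac1{2p}-\frac1{2(m+1-p)},
\]
which is \eqref{explicit}.

For the staircase cone with $b=(2,\dots,2,0)$ we have $m=d$ and $p=1$, so $\cos(\pi\gamma)=-1/d$. If $\gamma$ were rational, then $2\cos(\pi\gamma)=-2/d$ would be an algebraic integer. This is false for $d\ge3$.
\end{proof}

\begin{remark}
The coefficients of a multivariate D-finite series are D-finite in the remaining variables \cite{Lip}. So in every negative case of Theorem~\ref{thm:class}, the series that counts walks from $b$ by length and endpoint is not D-finite either. In particular, it is not a D-finite series plus an algebraic one.
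\end{remark}

\section{Final comments}\label{sec:final}

The gallery structure and the diagonal steps enter the proof in two ways. First, the step polynomial is a product over the coordinates. This makes all walls fit in one hyperplane and produces the convolution kernel $\kappa$. Second, each orthant has at most two walls. This makes the graph of walls bipartite, and lets us remove the signs in Proposition~\ref{prop:pos}.

The most natural open case is the complement of a single octant in $\Z^3$. There some orthants have three walls, the graph of walls has triangles, and the expansion \eqref{Fsum} acquires signs. A formal computation with the limiting convolution operators suggests a non-real exponent, given by $3(1+2\cos\pi\gamma)^2=-1$. This would exclude D-finiteness, but we have not proved it. For simple steps in the same cone, non-D-finiteness is conjectured in \cite{Mus} (see also \cite{BPRT}). Our argument does not apply to these steps, since their step polynomial is a sum.

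We have used the base points because their spectral functions are positive. We expect the same classification for all starting and ending points. Proving it would require ruling out cancellations in the leading term of $\Delta$.

Finally, the estimate \eqref{nopole} suggests that $\Delta(L)e^{2\gamma L}$ decays like a negative power of $L$. It would be interesting to determine this power, and to decide whether the non-D-finite series of this paper satisfy any algebraic differential equation.

\end{document}
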